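\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title[Degenerate chemotaxis via truncation]{Bounded weak solutions to a degenerate chemotaxis system with indirect signal production via truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the theorem of Hosono \& Lauren\c{c}ot on global bounded weak solutions to a degenerate chemotaxis system with indirect signal production. The density is truncated at a fixed height, the truncated system is solved for all times by a single contraction, and one level set estimate shows that the truncation is inactive. The subcritical, critical and supercritical cases are all covered. In the last one we assume an energy condition which is used in the original proof but left out of the original statement, and we show that the statement is false without it.
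\end{abstract}

\maketitle

\section{Introduction}\label{sec.1}

Given $m>1$ and $d\ge1$, we construct by elementary means global bounded weak solutions to
\begin{equation}\label{sys0}
\left\{
\begin{aligned}
&\partial_t u=\dv(\nabla u^m-u\nabla v),\\
&\partial_t v=\Delta v-v+w,\\
&\partial_t w=\Delta w-w+u
\end{aligned}
\right.
\qquad\text{in }(0,\infty)\times\R^d.
\end{equation}
In this variant of the Keller-Segel model \cite{KeSe1971}, cells with density $u$ secrete a substance $w$, which in turn produces the attractant $v$. The dynamics depends on the mass $M$ of $u$ and on the position of $m$ with respect to
\[
m_*:=\frac{2d}{d+4}\qquad\text{and}\qquad m^*:=2-\frac4d,
\]
which satisfy $1<m_*<m^*<2$ when $d\ge5$. For $m=1$, the critical dimension $d=4$ and the critical mass $(8\pi)^2$ were found by Fujie \& Senba \cite{FuSe2017,FuSe2019} in bounded domains; see \cite{HoLa2025} for $\R^4$ and \cite{MLL2025} for blowup in higher dimensions. Non-degenerate subcritical diffusion in bounded domains is treated by Ding \& Wang \cite{DiWa2019}. For \eqref{sys0} itself, Mimura \cite{Mim2024} obtains global weak solutions from a minimizing movement scheme for most values $m\ge m^*$. Hosono \& Lauren\c{c}ot \cite{HoLa2026} cover the remaining values, include small data for $m\in(m_*,m^*)$, and prove boundedness. Our purpose is to give a simpler proof of their theorem.

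As in \cite{HoLa2026}, we divide the three unknowns by $M$ and study
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\partial_t u=\dv\big(M^{m-1}\nabla u^m-Mu\nabla v\big),\\
&\partial_t v+Av=w,\qquad \partial_t w+Aw=u,\\
&(u,v,w)(0)=(u_0,v_0,w_0),
\end{aligned}
\right.
\end{equation}
where $A:=1-\Delta$. The initial data are non-negative and satisfy
\begin{equation}\label{data}
u_0\in\mathcal P_2\cap L^\infty,\quad v_0\in H^2\cap W^{2,m}\cap W^{2,\infty},\quad w_0\in L^2\cap W^{2,m}\cap W^{2,\infty}.
\end{equation}
Here $\mathcal P_2$ is the set of probability measures with finite second moment, endowed with the $2$-Wasserstein distance. Spaces and integrals are over $\R^d$ unless otherwise indicated, and $Q_T:=(0,T)\times\R^d$.

\begin{definition}\label{def.ws}
A triple of non-negative functions
\[
(u,v,w)\in C\big([0,\infty),\mathcal P_2\times H^1\times L^2\big)
\]
with initial value $(u_0,v_0,w_0)$ is a global weak solution to \eqref{sys} if
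\[
u,\ |\nabla u^m|\in L^2(Q_T),\qquad v\in L^2\big((0,T),H^2\big),\qquad w\in L^2\big((\tau,T),H^2\big)
\]
for all $T>\tau>0$, and also for $\tau=0$ when $w_0\in H^1$, and if the equation for $u$ holds in the sense of distributions and those for $v$ and $w$ hold almost everywhere.
\end{definition}

The smallness conditions involve the Liapunov functional of \cite{FuSe2017,Mim2024},
\[
\mathcal L[u,v,w]:=\frac{M^{m-2}}{m-1}\|u\|_m^m-\int uv\,dx+\frac{\|Av\|_2^2+\|w-Av\|_2^2}{2}.
\]
For $d\ge5$ and $m>m_*$, we put $\alpha:=(d-4)/[d(m-1)]$ and
\[
K_m^2:=\sup_{u\in L^m,\ u\ge0,\ \|u\|_1=1}\frac{\int u(-\Delta)^{-2}u\,dx}{\|u\|_m^{m\alpha}},\qquad
f_m(z):=\frac{M^{m-2}}{m-1}z-\frac{K_m^2}{2}z^\alpha.
\]
The supremum is finite, since the Hardy-Littlewood-Sobolev and H\"older inequalities bound the numerator by $C\|u\|_{m_*}^2\le C\|u\|_m^{m\alpha}$. If $m=m^*$, then $f_m$ is linear, and its slope is positive exactly when $M<M^*$. If $m<m^*$, then $f_m$ increases strictly up to its maximum point $z_m$. These two thresholds are
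\begin{equation}\label{thr}
M^*:=\left[\frac{2}{(m^*-1)K_{m^*}^2}\right]^{d/4},\qquad
z_m:=\left[\frac{2dM^{m-2}}{(d-4)K_m^2}\right]^{(m-1)/(m^*-m)}.
\end{equation}

\begin{theorem}\label{thm.main}
Let $m>1$ and $M>0$, and let $(u_0,v_0,w_0)$ be non-negative and satisfy \eqref{data}. Assume one of the following:
\begin{itemize}
\item[\textbf{(m1)}] $1\le d\le4$, or $d\ge5$ and $m>m^*$;
\item[\textbf{(m2)}] $d\ge5$, $m=m^*$ and $M<M^*$;
\item[\textbf{(m3)}] $d\ge5$, $m\in(m_*,m^*)$ and, for some $\theta\in(0,1)$,
\begin{equation}\label{small}
\|u_0\|_m^m\le\theta z_m,\qquad \mathcal L[u_0,v_0,w_0]\le f_m(\theta z_m).
\end{equation}
\end{itemize}
Then there is a global weak solution to \eqref{sys} such that
\begin{equation}\label{bdd}
\sup_{t\ge0}\big(\|u(t)\|_\infty+\|v(t)\|_{W^{2,\infty}}+\|w(t)\|_{W^{1,\infty}}\big)<\infty.
\end{equation}
In case \textbf{(m3)}, it also satisfies $\|u(t)\|_m^m\le\theta z_m$ for all $t\ge0$.
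\end{theorem}

This is \cite[Theorem~1.2]{HoLa2026}, with the following corrections to its printed statement.
\begin{itemize}
\item In case \textbf{(m3)}, that statement assumes only $\|u_0\|_m^m<z_m$ and asserts $\|u(t)\|_m\le\|u_0\|_m$. Its proof goes through \cite[Corollary~2.4]{HoLa2026}, whose hypothesis is \eqref{small} and whose conclusion is the bound $\theta z_m$. The printed version is in fact false. The inequality $\|u(t)\|_m\le\|u_0\|_m$ may fail even under \eqref{small} (Proposition~\ref{prop.A1}), and smallness of $\|u_0\|_m$ alone does not yield a bounded solution (Proposition~\ref{prop.A2}).
\item The value of $M^*$ in \eqref{thr} is the one defined in the proof of \cite[Lemma~2.2]{HoLa2026}. An exponent is missing where it is repeated in the theorem.
\item The definition in \cite{HoLa2026} always includes $\tau=0$. This gives $\partial_tw\in L^2(Q_T)$ and thus forces $w_0\in H^1$, so that we obtain it whenever it can hold. The property $w_0\in H^1$ follows from \eqref{data} if $m\le2$, but not if $m>2$: take $w_0=\langle x\rangle^{-b-d/2}(1+\sin\langle x\rangle^{1+b})$ with $b>0$ small, where $\langle x\rangle:=(1+|x|^2)^{1/2}$.
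\end{itemize}

We now outline the argument. The proof in \cite{HoLa2026} works on Mimura's scheme. It passes from $L^m$ to $L^\rho$ by flow interchange and time weighted discrete maximal regularity, then to $L^\infty$ by discrete smoothing estimates and Moser's iteration, and it relies on \cite{Mim2024} for the convergence. We use none of these steps. Instead, we truncate $u$ at a height $\Lambda$ and compare two powers of $\Lambda$. If $u$ is bounded in $L^q$, then the heat kernel gives $|\nabla v|\le C\Lambda^{1-q/p}$ for any $p\ge q$ with $p>d/3$. On the other hand, diffusion keeps $u$ below $\Lambda$ against any drift much smaller than $\Lambda^{m-1+q/d}$. The second power wins for a suitable $p$ as soon as
\begin{equation}\label{qcond}
q>\frac{d(2-m)}{4}.
\end{equation}
For $q=1$ this reads $m>m^*$, so that \textbf{(m1)} follows from conservation of mass alone, in all dimensions at once. For $q=m$ it reads $m>m_*$, and $\mathcal L$ supplies the $L^m$-bound. The truncation also makes every nonlinearity globally Lipschitz continuous, so that approximate solutions are given by Banach's fixed point theorem.

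The individual tools are classical. The level set iteration is that of De Giorgi \cite{DeG1957} and Stampacchia \cite{Sta1965}, and has been applied to chemotaxis in \cite{DFZ2024,PeVa2012}. For direct signal production, boundedness criteria analogous to \eqref{qcond} appear in \cite{BBTW2015,Fre2018}, and the first of these works also closes its estimate by interpolating with the supremum of $u$. The contraction is an instance of Campanato's method of near operators \cite{Cam1994}, and the shift $u\mapsto u+\eps$ in the diffusion is standard, see \cite{Sug2006}. The use of $f_m$ as a barrier is taken from \cite{HoLa2026}, which builds on \cite{ChWa2014,KNO2015,Mim2024}.

Section~\ref{sec.2} deals with the truncated problem, the key estimate being Lemma~\ref{lem.key}. The limit is taken in Section~\ref{sec.3}, which completes the proof. The appendix contains the two counterexamples and plays no role in the proof.

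\section{A truncated problem}\label{sec.2}

Positive constants $c$ and $C$ depend only on $d$, $m$, $M$, the initial data and the parameters indicated. Let $\mathcal V$ be the space of functions $z$ with $z\in L^2((0,T),H^1)$ and $\partial_tz\in L^2((0,T),H^{-1})$ for all $T>0$. We recall from the $L^2$-theory of the heat equation \cite{LiMa1972} that $\mathcal V\subset C([0,\infty),L^2)$, and that $\partial_tz+Az=g$ has a unique solution in $\mathcal V$ for given $z(0)\in L^2$ and $g\in L^2_{\rm loc}([0,\infty),H^{-1})$. If $g\in L^2(Q_T)$, this solution lies in $L^2((\tau,T),H^2)$ for $\tau>0$, and for $\tau=0$ if $z(0)\in H^1$. Mollification in time gives the chain rule
\begin{equation}\label{chain}
\frac{d}{dt}\int\Phi(z)\,dx=\langle\partial_tz,\Phi'(z)\rangle,\qquad z\in\mathcal V,
\end{equation}
whenever $\Phi'$ is Lipschitz continuous and $\Phi(0)=\Phi'(0)=0$.

Let $G_t$ be the heat kernel and $S(t)z:=e^{-t}G_t*z$. If $g\in L^2(Q_T)$ for all $T>0$, the two linear equations in \eqref{sys}, with $g$ in place of $u$, are solved by
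\begin{equation}\label{duh}
\begin{split}
w[g](t)&:=S(t)w_0+\int_0^tS(s)g(t-s)\,ds,\\
v[g](t)&:=S(t)(v_0+tw_0)+\int_0^ts\,S(s)g(t-s)\,ds.
\end{split}
\end{equation}

\begin{lemma}\label{lem.lin}
Let $v=v[g]$, $w=w[g]$ and $|g|_{p,t}:=\|g\|_{L^\infty((0,t),L^p)}$. For $t>0$ and $p\ge1$ with $p>d/3$,
\begin{gather}
\|\nabla v(t)\|_\infty\le C(p)(1+|g|_{p,t}),\qquad \|\nabla v(t)\|_2\le C(1+|g|_{2,t}),\label{lin1}\\
\|v(t)\|_{W^{2,\infty}}+\|w(t)\|_{W^{1,\infty}}\le C(1+|g|_{\infty,t}),\label{lin2}\\
\|\nabla(v[g]-v[\tilde g])(t)\|_2\le C\int_0^t\sqrt s\,e^{-s}\|(g-\tilde g)(t-s)\|_2\,ds.\label{lin3}
\end{gather}
Moreover, $w$, $v$, $Av$ and $\partial_tv=w-Av$ belong to $\mathcal V$, and
\begin{equation}\label{plate}
\frac12\frac{d}{dt}\big(\|Av\|_2^2+\|\partial_tv\|_2^2\big)+2\|\partial_tv\|_{H^1}^2=\int g\,\partial_tv\,dx.
\end{equation}
\end{lemma}

\begin{proof}
We insert in \eqref{duh} the heat kernel bounds
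\[
\|D^jS(s)z\|_r\le Ce^{-s}s^{-\frac j2-\frac d2(\frac1p-\frac1r)}\|z\|_p,\qquad 0\le j\le2,\quad 1\le p\le r\le\infty.
\]
The term $S(t)(v_0+tw_0)$ is bounded in $H^1\cap W^{2,\infty}$, and $S(t)w_0$ is bounded in $W^{1,\infty}$. In the first estimate of \eqref{lin1}, the integral carries the weight $e^{-s}s^{1/2-d/(2p)}$, which is integrable on $(0,\infty)$ because $p>d/3$. In the other estimates the weights are $e^{-s}s^\nu$ with $\nu\ge-1/2$.

Next, $w\in\mathcal V$, and then $Av\in\mathcal V$ since $(\partial_t+A)Av=Aw$ and $Av_0\in L^2$. Testing $\partial_t^2v+2A\partial_tv+A^2v=g$ with $\partial_tv$ gives \eqref{plate}.
\end{proof}

For $\Lambda\ge1$ and $\eps\in(0,1)$, we define
\[
\sigma(s):=\min\{s_+,\Lambda\},\qquad \phi(s):=mM^{m-1}\int_0^s(\sigma(r)+\eps)^{m-1}\,dr,\qquad s\in\R,
\]
and consider the truncated problem
\begin{equation}\label{trunc}
\partial_tu=\Delta\phi(u)-M\dv\big(\sigma(u)\nabla v\big),\qquad v=v[\sigma(u)],\qquad u(0)=u_0.
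\end{equation}

\subsection{Existence}\label{sec.2.1}

\begin{lemma}\label{lem.ex}
Problem \eqref{trunc} has a solution $u\in\mathcal V$. For $t\ge0$, it satisfies
\begin{equation}\label{mass}
u(t)\ge0,\qquad\|u(t)\|_1=1,\qquad\int\langle x\rangle^2u(t)\,dx\le Ce^{C(\Lambda)t}.
\end{equation}
\end{lemma}

\begin{proof}
Let $a:=\min\phi'>0$ and $b:=\max\phi'$, so that $\psi(s):=bs-\phi(s)$ has Lipschitz constant $b-a$. For $\gamma>0$, let $X:=L^2(Q_\infty,e^{-2\gamma t}\,dxdt)$. By \eqref{lin2}, \eqref{lin3} and $0\le\sigma\le\Lambda$, the map $F(z):=M\sigma(z)\nabla v[\sigma(z)]$ is Lipschitz continuous from $X$ to $X^d$, with a constant $C(\Lambda)$ independent of $\gamma$. Also $F(0)=0$.

For $z\in X$, let $y=\mathcal Tz$ be the solution to $\partial_ty-b\Delta y=-\Delta\psi(z)-\dv F(z)$ with $y(0)=u_0$. In Fourier variables,
\[
\widehat{\mathcal Tz}(t)=e^{-bt|\xi|^2}\widehat{u_0}+\int_0^te^{-b(t-s)|\xi|^2}\Big(|\xi|^2\widehat{\psi(z)}-i\xi\cdot\widehat{F(z)}\Big)(s)\,ds.
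\]
For fixed $\xi$, this convolution in time has norm at most $(\gamma+b|\xi|^2)^{-1}$ on $L^2(e^{-2\gamma t}dt)$. Since $\gamma+b|\xi|^2$ dominates both $b|\xi|^2$ and $\sqrt{\gamma b}\,|\xi|$, Plancherel's theorem gives $\mathcal Tz\in X$ and
\begin{align*}
\|\mathcal Tz-\mathcal T\tilde z\|_X&\le\Big(1-\frac ab+\frac{C(\Lambda)}{\sqrt{\gamma b}}\Big)\|z-\tilde z\|_X,\\
\|\nabla\mathcal Tz\|_X&\le\frac{\|u_0\|_2}{\sqrt{b}}+\Big(1-\frac ab\Big)\|\nabla z\|_X+\frac{C(\Lambda)}b\|z\|_X.
\end{align*}
For large $\gamma$, the iterates $\mathcal T^n0$ thus converge in $X$ to a fixed point $u$, and their gradients stay bounded in $X$. Hence $\nabla u\in X^d$. As $u$ solves \eqref{trunc}, it belongs to $\mathcal V$.

Since $\sigma(u)=0$ on $\{u<0\}$, the choice $\Phi(s)=\min\{s,0\}^2$ in \eqref{chain} shows that $u\ge0$. Consequently, for $\zeta\in H^2$,
\begin{equation}\label{mom}
\Big|\frac d{dt}\int u\zeta\,dx\Big|=\Big|\int\big(\phi(u)\Delta\zeta+F(u)\cdot\nabla\zeta\big)dx\Big|\le C(\Lambda)\int u\big(|\Delta\zeta|+|\nabla\zeta|\big)dx.
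\end{equation}
The weight $\zeta=\langle x\rangle^2\langle\delta x\rangle^{-d-2}$ satisfies $|\Delta\zeta|+\langle x\rangle|\nabla\zeta|\le C\zeta$ uniformly in $\delta\in(0,1)$. Gronwall's lemma and the limit $\delta\to0$ give the moment bound. Finally, we take $\zeta=\chi(\delta x)$ in \eqref{mom}, where $\chi\in C_c^\infty$ equals $1$ near the origin, and let $\delta\to0$ to obtain $\|u(t)\|_1=1$.
\end{proof}

In the rest of this section, $u$ is this solution and $(v,w):=(v[\sigma(u)],w[\sigma(u)])$.

\subsection{The Liapunov functional}\label{sec.2.2}

This step is needed only for \textbf{(m2)} and \textbf{(m3)}.

\begin{lemma}\label{lem.liap}
Let $d\ge5$ and $m\in(m_*,m^*]$. If $u\le\Lambda$ in $Q_T$, then
\[
f_m\big(\|u(t)\|_m^m\big)\le\mathcal L[u,v,w](t)\le\mathcal L[u_0,v_0,w_0]+C(\Lambda)(\eps^{m-1}+\eps t),\qquad t\in[0,T].
\]
\end{lemma}

\begin{proof}
Since $2\int uv\,dx\le\|A^{-1}u\|_2^2+\|Av\|_2^2$, we have
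\begin{equation}\label{low}
\mathcal L[u,v,w]\ge\frac{M^{m-2}}{m-1}\|u\|_m^m-\frac12\|A^{-1}u\|_2^2.
\end{equation}
By Plancherel's theorem, $\|A^{-1}u\|_2^2\le\int u(-\Delta)^{-2}u\,dx$, and the first inequality follows from the definition of $K_m$.

For the second one, define $h$ by $h(0)=0$ and
\[
h'(s)=\frac{mM^{m-2}}{m-1}\big[(s_++\eps)^{m-1}-\eps^{m-1}\big].
\]
As $m<2$, the function $h'$ is Lipschitz continuous and the bracket differs from $s_+^{m-1}$ by at most $\eps^{m-1}$. Since $u$ has unit mass, $\int h(u)\,dx$ differs from the first term of $\mathcal L$ by at most $C\eps^{m-1}$. With $\eta:=h'(u)-v$, equation \eqref{trunc} reads $\partial_tu=M\dv((u+\eps)\nabla\eta+\eps\nabla v)$ in $Q_T$. Therefore
\begin{align*}
\frac d{dt}\int(h(u)-uv)\,dx+\int u\,\partial_tv\,dx&=-M\int\big((u+\eps)|\nabla\eta|^2+\eps\nabla v\cdot\nabla\eta\big)dx\\
&\le\frac{M\eps}4\|\nabla v\|_2^2\le C(\Lambda)\eps,
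\end{align*}
by \eqref{chain}, \eqref{lin1} and $\|u\|_2^2\le\Lambda$. It remains to add \eqref{plate} with $g=u$ and to integrate in time.
\end{proof}

\subsection{$L^\infty$-estimate on $u$}\label{sec.2.3}

We shall use Nash's inequality \cite{Nas1958}, which states that $\|z\|_2^{1+2/d}\le C\|\nabla z\|_2\|z\|_1^{2/d}$ in every dimension. Together with the Cauchy-Schwarz inequality, it gives
\begin{equation}\label{nash}
\|z\|_2\le C\,|\{z\ne0\}|^{1/d}\,\|\nabla z\|_2,\qquad z\in H^1.
\end{equation}

\begin{lemma}\label{lem.key}
Let $B>0$ and let $q\ge1$ satisfy \eqref{qcond}. There is a height $\Lambda=\Lambda(q,B)$ with the following property: for all $\eps\in(0,1)$ and $T>0$, if $\|u(t)\|_q\le B$ on $[0,T]$, then $\|u(t)\|_\infty\le\Lambda$ on $[0,T]$.
\end{lemma}

\begin{proof}
Fix $p\ge q$ with $p>d/3$ and
\[
\delta:=\frac qp+\frac qd+m-2>0.
\]
If $q>d/3$, we may take $p=q$. Otherwise any $p$ slightly above $d/3$ will do, by \eqref{qcond}. In this proof, constants may depend on $q$ and $B$, but not on $\Lambda$, $\eps$ or $T$. Let $\Lambda\ge\max\{1,2\|u_0\|_\infty\}$. Since $\|\sigma(u)\|_p\le B^{q/p}\Lambda^{1-q/p}$, estimate \eqref{lin1} yields
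\[
\|\sigma(u)\nabla v\|_\infty\le C\Lambda^{2-q/p}\qquad\text{on }[0,T].
\]

For $k\in[\Lambda/2,\Lambda]$, put $z:=(u-k)_+$ and $\mu(k):=\sup_{t\in[0,T]}|\{u(t)>k\}|$. Then $z(0)=0$ and $\mu(k)\le(B/k)^q$. On $\{u>k\}$ we have $\phi'(u)\ge c\Lambda^{m-1}$, so that \eqref{chain} gives
\[
\frac12\frac d{dt}\|z\|_2^2+c\Lambda^{m-1}\|\nabla z\|_2^2\le C\Lambda^{2-q/p}\mu(k)^{1/2}\|\nabla z\|_2.
\]
We may assume $\mu(k)>0$, as there is nothing to prove otherwise. By Young's inequality and \eqref{nash},
\[
\frac d{dt}\|z\|_2^2+c\Lambda^{m-1}\mu(k)^{-2/d}\|z\|_2^2\le C\Lambda^{5-m-2q/p}\mu(k),
\]
whence
\begin{equation}\label{level}
\sup_{t\in[0,T]}\|(u(t)-k)_+\|_2^2\le C\Lambda^{2-2\delta+2q/d}\mu(k)^{1+2/d}.
\end{equation}

Now let $k_j:=(1-2^{-j-1})\Lambda$ and $Y_j:=\Lambda^q\mu(k_j)$ for $j\ge0$. For $k=k_j$, the left-hand side of \eqref{level} is at least $4^{-j-2}\Lambda^2\mu(k_{j+1})$. Thus
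\[
Y_{j+1}\le C_1\Lambda^{-2\delta}4^jY_j^{1+2/d},\qquad Y_0\le(2B)^q.
\]
We choose $\Lambda$ so large that $C_1\Lambda^{-2\delta}(2B)^{2q/d}\le2^{-d}$. Then $Y_j\le2^{-dj}(2B)^q$ by induction, and so $\mu(\Lambda)=0$.
\end{proof}

The last two lemmas combine to remove the truncation.

\begin{theorem}\label{thm.est}
Under the assumptions of Theorem~\ref{thm.main}, there are $\Lambda\ge1$ and $\eps_0\in(0,1)$ such that the solution $u=u_\eps$ to \eqref{trunc} satisfies
\[
\|u_\eps(t)\|_\infty\le\Lambda,\qquad 0\le t\le\eps^{-1/2},\quad 0<\eps<\eps_0.
\]
In case \textbf{(m3)}, we also have $\limsup_{\eps\to0}\|u_\eps(t)\|_m^m\le\theta z_m$ for each $t\ge0$.
\end{theorem}

\begin{proof}
In case \textbf{(m1)}, we apply Lemma~\ref{lem.key} with $q=B=1$.

In the other two cases, there is $Z>\|u_0\|_m^m$ with $f_m(Z)>\mathcal L[u_0,v_0,w_0]$, namely any large $Z$ for \textbf{(m2)} and $Z=z_m$ for \textbf{(m3)}. Let $\Lambda$ be given by Lemma~\ref{lem.key} with $q=m$ and $B=Z^{1/m}$. As $u_\eps\in C([0,\infty),L^2)$ has unit mass and $1<m<2$, it is continuous with values in $L^m$. Hence there is a largest $T_\eps\in(0,\eps^{-1/2}]$ such that $\|u_\eps\|_m^m\le Z$ on $[0,T_\eps]$. On this interval, Lemma~\ref{lem.key} gives $u_\eps\le\Lambda$, and then Lemma~\ref{lem.liap} gives
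\begin{equation}\label{trap}
f_m\big(\|u_\eps(t)\|_m^m\big)\le\mathcal L[u_0,v_0,w_0]+C(\Lambda)\big(\eps^{m-1}+\sqrt\eps\big)<f_m(Z),
\end{equation}
provided $\eps$ is small. Thus $\|u_\eps(T_\eps)\|_m^m<Z$, which forces $T_\eps=\eps^{-1/2}$. The last assertion follows from \eqref{small}, \eqref{trap} and the strict monotonicity of $f_m$ on $[0,z_m]$.
\end{proof}

\section{Convergence}\label{sec.3}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
We fix $\Lambda$ as in Theorem~\ref{thm.est}. Let $T>0$ and $\eps<\min\{\eps_0,T^{-2}\}$. In $Q_T$, we have $0\le u_\eps\le\Lambda$ and
\begin{equation}\label{eqeps}
\partial_tu_\eps=\dv\big(\nabla P_\eps-Mu_\eps\nabla v[u_\eps]\big),\qquad P_\eps:=\phi(u_\eps)=M^{m-1}\big[(u_\eps+\eps)^m-\eps^m\big].
\end{equation}
By \eqref{lin2} and \eqref{mass}, $\|u_\eps\nabla v[u_\eps]\|_2\le C$ on $[0,T]$. The chain rule \eqref{chain} with $\Phi'=\phi$ and Young's inequality then bound the first term in
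\begin{equation}\label{flux}
\|\nabla P_\eps\|_{L^2(Q_T)}+\|\partial_tu_\eps\|_{L^2((0,T),H^{-1})}\le C(T),
\end{equation}
and the bound on the second term follows from \eqref{eqeps}.

By the Arzel\`a-Ascoli theorem and a diagonal argument, there are a sequence $\eps\to0$ and a weakly continuous map $u:[0,\infty)\to L^2$ such that $u_\eps(t)\rightharpoonup u(t)$ in $L^2$ for every $t\ge0$. Clearly $u(0)=u_0$ and $0\le u\le\Lambda$. The moment bound prevents any loss of mass, so that $u$ satisfies \eqref{mass}. In case \textbf{(m3)}, lower semicontinuity gives $\|u(t)\|_m^m\le\theta z_m$.

To see that the convergence is strong, let $\rho_\delta$ be a mollifier supported in $\{|x|\le\delta\}$. Since $|r-s|^m\le|(r+\eps)^m-(s+\eps)^m|$ for $r,s\ge0$, we deduce from \eqref{flux} that
\[
\|u_\eps-\rho_\delta*u_\eps\|_{L^{2m}(Q_T)}^m\le C\sup_{|y|\le\delta}\|P_\eps(\cdot,\cdot+y)-P_\eps\|_{L^2(Q_T)}\le C(T)\delta.
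\]
For fixed $\delta$, the functions $\rho_\delta*u_\eps$ converge pointwise and boundedly. Hence $(u_\eps)$ is a Cauchy sequence in $L^1$ on bounded subsets of $Q_T$. The moment bound and the $L^\infty$-bound then give $u_\eps\to u$ in $L^2(Q_T)$.

Set $(v,w):=(v[u],w[u])$. These functions are non-negative by \eqref{duh}. By Lemma~\ref{lem.lin} and the $L^2$-theory recalled before it, they solve their equations with the regularity required in Definition~\ref{def.ws}, and \eqref{bdd} holds. Furthermore, $\nabla v[u_\eps]\to\nabla v$ in $L^2(Q_T)$ by \eqref{lin3}, and $\nabla P_\eps\rightharpoonup M^{m-1}\nabla u^m$ in $L^2(Q_T)$ by \eqref{flux}. We may therefore pass to the limit in \eqref{eqeps} and obtain the first equation of \eqref{sys}. In particular,
\begin{equation}\label{weak}
\int(u(t)-u_0)\zeta\,dx=\int_0^t\!\!\int\big(M^{m-1}u^m\Delta\zeta+Mu\nabla v\cdot\nabla\zeta\big)\,dxds,\qquad\zeta\in C_c^\infty.
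\end{equation}
Owing to \eqref{bdd} and \eqref{mass}, this identity extends to $\zeta=|x|^2$ through the cut-off $|x|^2\chi(\delta x)$. The second moment of $u$ is thus continuous in time. Since convergence in $\mathcal P_2$ is equivalent to weak convergence together with convergence of second moments \cite[Theorem~7.12]{Vil2003}, we conclude that $u\in C([0,\infty),\mathcal P_2)$.
\end{proof}

\appendix
\section{Two counterexamples in the supercritical case}\label{sec.A}

This appendix justifies the form of \textbf{(m3)} in Theorem~\ref{thm.main}. Let $d\ge5$ and $m\in(m_*,m^*)$, so that $\beta:=d(m-1)$ satisfies
\begin{equation}\label{beta}
\frac{d-4}2<\beta<d-4.
\end{equation}
By a \emph{bounded solution} we mean a global weak solution with $u\in L^\infty(Q_\infty)$. Any bounded solution satisfies $(v,w)=(v[u],w[u])$, and hence \eqref{bdd} and \eqref{weak}.

\begin{proposition}\label{prop.A1}
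There are $M>0$ and non-negative data satisfying \eqref{data} and \eqref{small} for which no bounded solution obeys $\|u(t)\|_m\le\|u_0\|_m$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Take $0\le\zeta\in C_c^\infty$ such that $u_0:=\zeta^{1/(m-1)}$ has unit mass. Let $m':=m/(m-1)$, $v_0:=2m'M^{m-2}\zeta$ and $w_0:=0$. As $M\to0$, we have $\mathcal L[u_0,v_0,w_0]=O(M^{2(m-2)})$. On the other hand, $f_m(z_m/2)$ is a fixed positive multiple of $M^{m-2}z_m$, and $z_m/M^{m-2}\to\infty$ by \eqref{thr} and \eqref{beta}. Thus \eqref{small} holds with $\theta=1/2$ for small $M$.

Suppose that $\|u(t)\|_m\le\|u_0\|_m$ for all $t$. Then $\int u(t)\zeta\,dx\le\int u_0\zeta\,dx$ by H\"older's inequality. Also $u(t)\to u_0$ in $L^m$ as $t\to0$, by weak continuity and uniform convexity. Hence, by \eqref{weak}, the right derivative of $\int u\zeta\,dx$ at $t=0$ equals $m'M^{m-1}\int u_0|\nabla\zeta|^2dx>0$, a contradiction.
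\end{proof}

\begin{proposition}\label{prop.A2}
Let $M=1$ and $w_0=0$, and let $u_0$ be any bounded probability density with compact support. There is a positive Schwartz function $v_0$ for which \eqref{sys} has no bounded solution.
\end{proposition}

Here $\|u_0\|_m$ may be arbitrarily small. In the proof, a wide Gaussian in $v_0$ compresses the cells onto a narrow one, which makes a modified energy negative. That very low energy excludes boundedness is a familiar principle in chemotaxis; see \cite{FuSe2019}, and \cite{LaMi2017} for a virial argument in a fully parabolic degenerate system.

\begin{proof}
For $\ell>0$, the function
\[
\Gamma_\ell(t,x):=e^{-t}(1+t/\ell^2)^{-d/2}e^{-|x|^2/[4(\ell^2+t)]}
\]
solves $\partial_t\Gamma_\ell+A\Gamma_\ell=0$ and satisfies $-\Delta\Gamma_\ell\le d/(2\ell^2)$ and $x\cdot\nabla\Gamma_\ell\le0$. With positive parameters to be chosen in Step~3, let $\bar v:=2NR^2\Gamma_R$ and $v_0:=\bar v(0)+\kappa\Gamma_\ell(0)$. Suppose that a bounded solution exists. By \eqref{duh},
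\[
v=\bar v+\tilde v,\qquad\tilde v:=\kappa\Gamma_\ell+v_1,\qquad v_1(t):=\int_0^tsS(s)u(t-s)\,ds\ge0.
\]
The function $W(t,x):=\bar v(t,0)-\bar v(t,x)$ satisfies $0\le W\le N|x|^2/2$ and $\partial_tW\le0$. We set
\[
\mathcal H:=\mathcal L[u,\tilde v,w]+\int uW\,dx,\qquad I:=\int|x|^2u\,dx,\qquad J:=\nabla u^m-u\nabla v.
\]

\noindent\textbf{Step~1: two a priori inequalities.}
Since $\partial_tu=\dv J\in L^2((0,T),H^{-1})$, the chain rule \eqref{chain} holds for $u$ whenever $\Phi\ge0$ is convex and $C^1$, $\Phi(0)=0$ and $\Phi'(u)\in L^2((0,T),H^1)$. This is \cite[Lemme~3.3]{Bre1973}, applied in $H^{-1}$ to the functional $\int\Phi(z)\,dx$ on the closed convex set $\{0\le z\le\|u\|_{L^\infty(Q_\infty)},\ \|z\|_1\le1\}$. For $\Phi(s)=s^p$ with $p\ge m+1$, it gives $\frac d{dt}\|u\|_p^p\le-(p-1)\int u^p\Delta v\,dx$. Letting $p\to\infty$, we find
\begin{equation}\label{U}
\|u(t)\|_\infty\le U(t):=\|u_0\|_\infty\exp\int_0^t\|(-\Delta v)_+\|_\infty\,ds.
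\end{equation}
For $\Phi'(s)=m'(s^{m-1}-\delta^{m-1})_+$, it gives
\[
\frac d{dt}\int(\Phi(u)-uv)\,dx+\int u\,\partial_tv\,dx=-\int_{\{u>\delta\}}\frac{|J|^2}u\,dx+\int_{\{u\le\delta\}}J\cdot\nabla v\,dx.
\]
We integrate in time and let $\delta\to0$, noting that $J=0$ a.e.\ on $\{u=0\}$. Adding \eqref{plate} for $\tilde v$ and using $\partial_tW\le0$, we obtain
\begin{equation}\label{H}
\mathcal H(t)+\int_s^t\Big(\int_{\{u>0\}}\frac{|J|^2}u\,dx+2\|\partial_t\tilde v\|_{H^1}^2\Big)d\tau\le\mathcal H(s),\qquad0\le s\le t.
\end{equation}

\noindent\textbf{Step~2: $\mathcal H$ is non-negative.}
By \eqref{low} and the boundedness of $u$, $\mathcal H$ is bounded from below. Hence $|J|$ and $\partial_t\tilde v$ lie in $L^2(Q_\infty)$ by \eqref{H}. So does $y:=A^{-1}u-w$, because $\partial_ty+Ay=A^{-1}\dv J$. Since $\tilde v=A^{-2}u-A^{-1}(y+\partial_t\tilde v)$, it follows that
\[
g:=\|\sqrt u\,\nabla(\tilde v-A^{-2}u)\|_2\in L^2(0,\infty).
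\]
The kernel $E=\int_0^\infty se^{-s}G_s\,ds$ of $A^{-2}$ satisfies $x\cdot\nabla E\le-(d-4)E$, because $|x|^{d-4}E(x)=\int_0^\infty se^{-s|x|^2}G_s(x/|x|)\,ds$ decreases with $|x|$. Symmetrizing the double integral gives $2\int u\,x\cdot\nabla A^{-2}u\,dx\le-(d-4)\|A^{-1}u\|_2^2$. We now use \eqref{weak} with $\zeta=|x|^2$, the sign of $x\cdot\nabla\bar v$, \eqref{beta} and \eqref{low} to find
\[
I'\le2d\|u\|_m^m-(d-4)\|A^{-1}u\|_2^2+2g\sqrt I\le2(d-4)\mathcal H+2g\sqrt I.
\]
If $(d-4)\mathcal H=-\omega<0$ at some time, then $I'\le-\omega+g^2I/\omega$ from that time on. As $g^2$ is integrable, Gronwall's lemma makes $I$ negative eventually, which is absurd.

\medskip
\noindent\textbf{Step~3: $\mathcal H$ becomes negative.}
For small $r>0$, put $\lambda:=\ln(1/r)$ and
\[
N:=r^{-2-\beta},\qquad\kappa:=\lambda^2r^{-\beta},\qquad\ell:=\lambda^2r,\qquad t_1:=\lambda/N.
\]
By \eqref{beta}, the quantities $t_1^2r^{-d}$, $\kappa\ell^{d-4}$, $Nt_1^2$ and $t_1/\ell^2$ tend to $0$ with $r$. In this step, $C$ is independent of $r$ and of $R\ge1$.

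Since $\|\Delta v_1(t)\|_\infty\le CtU(t)$, the definition of $U$ gives
\[
U(t)\le\|u_0\|_\infty r^{-d}\exp\big(d/(2\lambda)+Ct_1^2U(t)\big),\qquad t\in[0,t_1].
\]
By continuity of $U$, we get $U(t_1)\le2\|u_0\|_\infty r^{-d}$ for small $r$. Hence, on $[0,t_1]$,
\begin{gather*}
\|u\|_m^m\le Cr^{-\beta},\qquad\|\nabla v_1\|_\infty\le Ct_1^{3/2}r^{-d}\le t_1^{-1/2},\\
\|w\|_2+\|Av_1\|_2\le Ct_1r^{-d/2}\le1.
\end{gather*}
In particular, $u$ and $|\nabla v|/\langle x\rangle$ are bounded in $Q_{t_1}$ independently of $R$. The moment argument of Lemma~\ref{lem.ex}, with the square of the weight used there, then bounds $\int|x|^4u\,dx$ on $[0,t_1]$ by a constant $C(r)$ independent of $R$ and of the solution. We choose $R\ge1$ with $R^2\ge NC(r)$. As $x\cdot\nabla\bar v\le-N|x|^2(1-Ct-|x|^2/R^2)$, identity \eqref{weak} yields
\[
I'\le(-2N+CNt_1+1/t_1)I+Cr^{-\beta}\qquad\text{on }(0,t_1).
\]
Thus $I(t_1)\le C(e^{-2Nt_1}+t_1r^{-\beta})\le C\lambda r^2$. At time $t_1$, we therefore have
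\begin{gather*}
\int u\tilde v\,dx\ge\kappa\Big(1-\frac{Ct_1+I(t_1)}{\ell^2}\Big)\ge\frac\kappa2,\qquad\int uW\,dx\le C\lambda r^{-\beta},\\
\|A\tilde v\|_2\le C\kappa\ell^{(d-4)/2}+1.
\end{gather*}
Altogether, $\mathcal H(t_1)\le\kappa\big(-1/2+C/\lambda+C\kappa\ell^{d-4}\big)<0$ for small $r$, contradicting Step~2.
\end{proof}

\end{document}
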